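\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.75cm,right=2.75cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\X}{\mathcal X}
\newcommand{\ci}{c_\infty}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}

\title[A sharp threshold for semiclassical ground states]{A sharp threshold for semiclassical ground states of Hamiltonian Schr\"odinger systems in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

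\begin{abstract}
We study the planar system
\[
-\e^2\Delta\varphi+V(x)\varphi=g(\psi),\qquad -\e^2\Delta\psi+V(x)\psi=f(\varphi),
\]
where $f,g$ are continuous, nondecreasing and superlinear at zero. At infinity we only ask that $\liminf_{s\to\infty}f^{-1}(s)g^{-1}(s)/\log s>0$, which includes the whole exponential critical hyperbola. We identify a threshold $\la_*>0$ below which the limit system has ground states at the mountain pass level, and above which it has none. We construct positive solutions concentrating at any finite family of potential wells whose bottoms lie below $\la_*$, with no Ambrosetti--Rabinowitz or Nehari condition. For Moser critical growth, we lower the constant $2e$ in the theorem of Cassani and Zhang on least energy solutions to $e^{2\gamma-2}=0.429\ldots$, where $\gamma$ is Euler's constant, and we prove that this value is optimal.
\end{abstract}
\maketitle

\section{Introduction}
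\noindent We are concerned with the Hamiltonian system
\begin{equation}\label{P}
\begin{cases}
-\e^2\Delta\varphi+V(x)\varphi=g(\psi)\\
-\e^2\Delta\psi+V(x)\psi=f(\varphi)
\end{cases}\quad\text{in }\R^2,
\end{equation}
where $\e>0$ is small, $V\in C(\R^2)$ and $\inf V>0$. Let $F,G$ be the primitives of $f,g$ vanishing at $0$. By a solution we mean a weak solution with $\varphi,\psi\in H^1\cap L^\infty$ and $\int V(\varphi^2+\psi^2)<\infty$. Its energy is
\[
\e^{-2}\int_{\R^2}\big(\e^2\nabla\varphi\cdot\nabla\psi+V\varphi\psi-F(\varphi)-G(\psi)\big).
\]
The potential will satisfy one of the following conditions:
\begin{itemize}
\item[$(V1)$] there are bounded open sets $\Lambda_1,\dots,\Lambda_k$ with disjoint closures such that $V_i:=\inf_{\Lambda_i}V<\min_{\partial\Lambda_i}V$; we set $\M_i=\{x\in\Lambda_i:V(x)=V_i\}$;
\item[$(V2)$] $V_0:=\inf V<\lim_{|x|\to\infty}V(x)=V_\infty\le\infty$; we set $\M=\{V=V_0\}$.
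\end{itemize}
Our standing assumption on the nonlinearities is:
\begin{itemize}
\item[$(A1)$] $f,g$ are continuous and nondecreasing on $[0,\infty)$, positive on $(0,\infty)$, and $f(t),g(t)=o(t)$ as $t\to0$.
\end{itemize}
Put $f^{-1}(s)=\inf\{t\ge0:f(t)\ge s\}\in[0,\infty]$ and let $F^*(s)=\int_0^sf^{-1}$ be the Legendre transform of $F$. The same notation is used for $g$. We measure the growth of the pair $(f,g)$ by a single number.

\begin{definition}
Let
\[
\ci:=4\pi\liminf_{s\to\infty}\frac{f^{-1}(s)\,g^{-1}(s)}{\log s}.
\]
The pair $(f,g)$ is subcritical if $\ci=\infty$, and critical if $0<\ci<\infty$.
\end{definition}

\noindent The model critical case is
\begin{equation}\label{hyp}
\lim_{t\to\infty}\frac{\log f(t)}{t^p}=\alpha_f>0,\qquad \lim_{t\to\infty}\frac{\log g(t)}{t^q}=\alpha_g>0,\qquad \frac1p+\frac1q=1,
\end{equation}
for which $\ci=4\pi\alpha_f^{-1/p}\alpha_g^{-1/q}$. Moser critical growth is the case $p=q=2$. The pair $e^{t\log t}$, $e^{e^t}$ is also critical, and if $f(t)\le Ce^{Ct}$ then $(f,g)$ is subcritical for every $g$.

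The limit problem is
\begin{equation}\label{L}
-\Delta u+\la u=g(v),\qquad-\Delta v+\la v=f(u)\qquad\text{in }\R^2 .
\end{equation}
With $\K_\la=(-\Delta+\la)^{-1}$, define the dual functional and its mountain pass level by
\[
J_\la(a)=\int F^*(a)-\int G(\K_\la a),\qquad c(\la)=\inf_\zeta\sup_{t\in[0,1]}J_\la(\zeta(t)).
\]
Here $\zeta$ runs over the $L^2$-continuous paths of uniformly bounded nonnegative functions with $\zeta(0)=0$ and $J_\la(\zeta(1))<0$, and $\inf\emptyset=\infty$. A \emph{ground state} of \eqref{L} is a positive solution with energy $c(\la)$. We shall see that no positive solution has smaller energy. The threshold is
\[
\la_*:=\sup\{\la>0:\ c(\la)<\ci\}.
\]
Our main results are the following three theorems.

\begin{theorem}\label{T1}
Assume $(A1)$, $\ci>0$, $(V1)$ and $V_i<\la_*$ for $i=1,\dots,k$. Then for small $\e$ system \eqref{P} has a positive solution $(\varphi_\e,\psi_\e)$ whose energy tends to $\sum_ic(V_i)$ as $\e\to0$. If $x^1_{i,\e}$, $x^2_{i,\e}$ are any maximum points of $\varphi_\e$, $\psi_\e$ in $\overline{\Lambda_i}$, then:
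\begin{itemize}
\item[$(i)$] $\dist(x^1_{i,\e},\M_i)\to0$ and $|x^1_{i,\e}-x^2_{i,\e}|/\e\to0$;
\item[$(ii)$] along subsequences, $(\varphi_\e,\psi_\e)(\e\,\cdot)-\sum_i(u_i,v_i)(\cdot-x^1_{i,\e}/\e)\to0$ in $H^1\times H^1$, where $(u_i,v_i)$ is a radial ground state of \eqref{L} with $\la=V_i$;
\item[$(iii)$] $\varphi_\e(x)+\psi_\e(x)\le C\exp(-\kappa\min_i|x-x^1_{i,\e}|/\e)$ for some $C,\kappa>0$;
\item[$(iv)$] if $f,g,V$ are locally H\"older continuous, the points $x^1_{i,\e}$, $x^2_{i,\e}$ are unique.
\end{itemize}
\end{theorem}

\noindent To treat least energy solutions we use two further conditions:
\begin{itemize}
\item[$(A2)$] $tf(t)>2F(t)$ for $t>0$ and $F(t)=o(tf(t))$ as $t\to\infty$, and likewise for $g$;
\item[$(A3)$] $f(t)/t$ and $g(t)/t$ are nondecreasing on $(0,\infty)$.
\end{itemize}

\begin{theorem}\label{T2}
Assume $(A1)$, $(A2)$, $\ci>0$, $(V2)$ and $V_0<\la_*$. Then for small $\e$ the least energy among positive solutions of \eqref{P} is attained, and it tends to $c(V_0)$. Every family of minimizers satisfies $(i)$--$(iv)$ with $k=1$, $\M_1=\M$ and global maximum points.

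Suppose moreover that $f,g$ are defined on $\R$, and that both $(f,g)$ and $(-f(-\,\cdot),-g(-\,\cdot))$ satisfy these hypotheses and $(A3)$. Then for small $\e$ the least energy among all nontrivial solutions is attained, and every minimizer satisfies $\varphi_\e\psi_\e>0$.
\end{theorem}

\begin{theorem}\label{T3}
Assume $(A1)$ and $\ci>0$.
\begin{itemize}
\item[$(i)$] One has $\la_*>0$ and $c(\la)\le\ci$ for all $\la$. If $\la<\la_*$, then \eqref{L} has a ground state. If $\la>\la_*$, then \eqref{L} has no positive solution with energy at most $\ci$.
\item[$(ii)$] If $\ci=\infty$, then $\la_*=\sup_{s,t>0}st/(F^*(s)+G^*(t))$, and \eqref{L} has a positive solution if and only if $\la<\la_*$.
\item[$(iii)$] Assume \eqref{hyp}, $\liminf_{t\to\infty}tf(t)e^{-\alpha_ft^p}\ge\beta_f>0$ and $\liminf_{t\to\infty}tg(t)e^{-\alpha_gt^q}\ge\beta_g>0$. Then
\[
\la_*\ge e^{2-2\gamma}(\alpha_f\beta_f)^{1/p}(\alpha_g\beta_g)^{1/q},
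\]
where $\gamma$ is Euler's constant.
\item[$(iv)$] For $p=q=2$ this bound is optimal. Given $\alpha_0,\beta_0>0$ and $\la>e^{2-2\gamma}\alpha_0\beta_0$, there is an odd $f=g$, with $f(t)/t^3$ positive and nondecreasing for $t>0$ and $tf(t)e^{-\alpha_0t^2}\to\beta_0$, such that $\la_*<\la$. For this $f$, system \eqref{L} has no nontrivial solution with energy at most $4\pi/\alpha_0$.
\end{itemize}
\end{theorem}

\begin{remark}\rm
We compare these statements with the main theorem of Cassani and Zhang \cite{CZ}. They assume $(V2)$, Moser critical growth with a common exponent $\alpha_0$, the Ambrosetti--Rabinowitz condition, $F\le M|f|$, $G\le M|g|$, strict monotonicity of $f(t)/|t|$ and $g(t)/|t|$, and
\begin{equation}\label{H5}
\liminf_{|t|\to\infty}tf(t)e^{-\alpha_0t^2},\ \ \liminf_{|t|\to\infty}tg(t)e^{-\alpha_0t^2}\ \ge\ \beta_0>\frac{2e}{\alpha_0}V_0 .
\end{equation}
For positivity they also need oddness and a power lower bound at the origin.
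\begin{itemize}
\item Their hypotheses imply those of Theorem \ref{T2}; under their growth condition $H^1$ solutions are automatically bounded. The two extra assumptions for positivity are not needed.
\item The constant $2e=5.436\ldots$ in \eqref{H5} can be replaced by $e^{2\gamma-2}=0.429\ldots$, and by no smaller one, since the examples in Theorem \ref{T3}$(iv)$ satisfy all their other assumptions. When $V_0$ is small, no condition like \eqref{H5} is needed.
\item Uniqueness of the maximum points is stated in \cite{CZ} without a regularity assumption, but is proved there through $C^2_{loc}$ convergence. We use the same convergence, which explains the H\"older hypothesis in $(iv)$.
\item We do not decide the case $\la=\la_*$ for critical pairs, and we do not exclude solutions with energy above $\ci$ when $\la>\la_*$. We do not claim that the explicit bound in Theorem \ref{T3}$(iii)$ is optimal for $p\ne2$.
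\end{itemize}
\end{remark}

Planar Hamiltonian systems with Moser growth go back to de Figueiredo, do \'O and Ruf \cite{DDR}; see \cite{BST} for a survey. Ground states of \eqref{L} were obtained in \cite{DJJ}, and under other hypotheses in \cite{QTZ}. The hyperbola \eqref{hyp} was introduced by Ruf \cite{Ruf} and studied in the whole plane by Cassani and Tarsi \cite{CT}; for more unbalanced growth see \cite{DMR}. For a single equation, a threshold like $\la_*$ was found by Ibrahim, Masmoudi and Nakanishi \cite{IMN}.

Semiclassical states for power-type nonlinearities were studied in \cite{RS,RT} and recently in \cite{Guo}. In the plane, the closest results after \cite{CZ} are those of Zhang, Yang, Zhang and Zhong \cite{Z1,Z2}. They obtain concentration at local minima for bounded $V$ and $C^1$ nonlinearities of \emph{subcritical} exponential growth with $tf'>f$, $tg'>g$. Their multi-peak theorem needs an additional inequality between $f$ and $g$, and they ask whether it can be removed \cite[Question $(Q_4)$]{Z2}. Theorem \ref{T1} removes it for positive solutions and reaches critical growth. It is a counterpart for systems of the scalar results of \cite{BJ,BJT,ZO}.

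We use the dual method (see \cite{BST}), truncation as in \cite{ZO}, and a penalization in the spirit of \cite{dPF}. Two ingredients appear to be new in this context. The first is an optimal mountain pass path through any positive solution, made of its sup- and inf-convolutions (Lemma \ref{path}); it replaces the Nehari manifold. Sup-convolutions are a classical source of subsolutions \cite{Caf}, and the idea of an optimal path through a solution is that of \cite{JT}. The second is a bilinear form of Moser's radial estimate (Lemma \ref{apriori}), which replaces the Trudinger--Moser inequality.

\subsection*{Overview} Section \ref{S2} treats the limit problem: symmetry, a priori estimates and existence of ground states, and then the threshold. In Section \ref{S3} we construct the concentrating solutions and study those of least energy.

\section{The limit problem}\label{S2}
\noindent From now on $(A1)$ holds and $\ci>0$. Until Lemma \ref{sign} we set $f=g=0$ on $(-\infty,0)$.

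\begin{theorem}\label{T4}
Let $\la<\la_*$. Then $c(\la)>0$ is the least energy of a positive solution of \eqref{L}, and it is attained. Up to a translation, each ground state is radial and satisfies $u'(r),v'(r)<0$ for $r>0$ and $\Delta u(0),\Delta v(0)<0$. The set $\mathcal S_\la$ of radial ground states is compact in $H^1\times H^1$, and its elements are uniformly bounded and decay exponentially at a uniform rate.
\end{theorem}

\subsection{The functional setting: a dual functional with an obstacle}
Fix $\la_0,w>0$. Let $U\ge\la_0$ and $0<W\le w$ be continuous functions on $\R^2$. Put $f_W=\min\{f,W\}$, $g_W=\min\{g,W\}$, with primitives $F_W,G_W$ in $t$, and consider
\begin{equation}\label{TR}
-\Delta u+Uu=g_W(v),\qquad-\Delta v+Uv=f_W(u).
\end{equation}
Note that $f_W(t),g_W(t)\le C_wt$ for $t\ge0$. The operator $\K=(-\Delta+U)^{-1}$ is symmetric on $L^2$, and $0<\K a\le\K_{\la_0}a$ if $a\ge0$, $a\not\equiv0$. The kernel of $\K_\la$ is $\frac1{2\pi}K_0(\sqrt\la|x|)$, where $K_\nu,I_\nu$ denote the modified Bessel functions. It is strictly decreasing, decays exponentially, lies in $L^1\cap L^2$, and has gradient in $L^1$.

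On $X_W=\{a\in L^2:0\le a\le W\}$ define
\[
\Psi(a,b)=\int F^*(a)+\int G^*(b)-\int a\,\K b\in(-\infty,\infty].
\]
To $a\in X_W$ we associate
\[
v=\K a,\qquad b=g_W(v),\qquad u=\K b,\qquad Ta=f_W(u).
\]
On $[0,W(x)]$ the functions $F^*,G^*$ are the Legendre transforms of $F_W,G_W$. Hence $b$ minimizes $\Psi(a,\cdot)$ over $X_W$, and $Ta(x)$ minimizes the convex function $F^*(s)-su(x)$ over $[0,W(x)]$. Set
\begin{align*}
J(a)&=\Psi(a,b)=\int F^*(a)-\int G_W(v),\\
P(a)&=\Psi(Ta,b)=\int\big(au-F_W(u)-G_W(v)\big),
\end{align*}
and $d=J-P$. The maps $T$ and $P$ are continuous for the $L^2$ norm. For every measurable $\theta:\R^2\to[0,1]$,
\begin{equation}\label{desc}
J(Ta)\le P(a)\le J(a),\qquad J\big(a+\theta(Ta-a)\big)\le J(a).
\end{equation}
Nonzero fixed points of $T$ correspond to positive solutions of \eqref{TR}. At such points $J=P$ is the energy $E(u,v)=\int(\nabla u\cdot\nabla v+Uuv-F_W(u)-G_W(v))$.

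\begin{lemma}\label{gap}
For every $\eta>0$ there is $C_\eta$, independent of $U$ and $W$, such that
$\|a-Ta\|_2\le\eta\|a\|_2+C_\eta\,d(a)^{1/2}$ for all $a\in X_W$.
\end{lemma}
\begin{proof}
For $t\ge0$ and $h>0$ we have $|f_W(t\pm h)-f_W(t)|\le\eta t+C_\eta h$. For small $t$ this follows from $f(t)=o(t)$ and $f_W(t)\le C_wt$, and otherwise from the boundedness and uniform continuity of $f_w$. Now $d(a)=\int D$ with $D=F^*(a)+F_W(u)-au\ge0$. Since $F^*(a)\ge a(u\pm h)-F_W(u\pm h)$,
\[
f_W(u-h)-D/h\le a\le f_W(u+h)+D/h .
\]
Taking $h=\sqrt D$ (or $h\to0$ if $D=0$) gives $|a-Ta|\le\eta u+(C_\eta+1)\sqrt D$. Finally $\|u\|_2\le C\|a\|_2$.
\end{proof}

Fix $\delta\in(0,1/\la_0)$ such that $f(t),g(t)\le\la_0t/2$ on $[0,\delta]$, and put $\kappa=\sqrt{\la_0/2}$. For a positive solution, $-\Delta(u+v)+\kappa^2(u+v)\le0$ wherever $u+v\le\delta$. By the maximum principle $\max(u+v)>\delta$, and if $\{u+v>\delta\}\subset\bigcup_{j=1}^mB_R(y^j)$, then outside these balls
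\begin{equation}\label{decay}
u+v\le\delta\sum_je^{-\kappa(|x-y^j|-R)} .
\end{equation}
In particular positive solutions decay exponentially.

When $U\equiv\la$ and $W\equiv w$, we call \eqref{TR} \emph{problem $(\la,w)$}. Let $\Gamma$ be the set of paths in $X_w$ from $0$ to $\{J<0\}$, and let $c_w(\la)=\inf_{\zeta\in\Gamma}\sup J(\zeta)$. From $F^*(s)\ge s^2/(2C_w)$ and $G_w(t)\le\eta t^2+C_\eta t^4$ we get $J(a)\ge C^{-1}\|a\|_2^2-C\|a\|_2^4$, so $c_w(\la)>0$. The level $c_w(\la)$ is nonincreasing in $w$, and $c(\la)=\inf_wc_w(\la)$. Both levels are nondecreasing and upper semicontinuous in $\la$, since $\int G_w(\K_\la a)$ decreases in $\la$ and is jointly continuous. Since $T\zeta\in\Gamma$ whenever $\zeta\in\Gamma$, \eqref{desc} gives
\begin{equation}\label{Pmax}
\max_tP(\zeta(t))\ge c_w(\la)\qquad\text{for all }\zeta\in\Gamma .
\end{equation}

We need a concentration--compactness lemma.

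\begin{lemma}\label{split}
Let $(U_n,W_n)$ be as above, with fixed $\la_0,w$. Suppose that every sequence $(y_n)$ with $\inf_n(\K_{\la_0}W_n)(y_n)>0$ has a subsequence along which $U_n(\cdot+y_n)$ and $W_n(\cdot+y_n)$ converge locally uniformly to positive constants. Let $a_n\in X_{W_n}$ be bounded in $L^2$, with $d_n(a_n)\to0$.

Then, up to a subsequence, there are $m\ge0$ mutually diverging sequences $(y_n^j)$ of this kind, with limit constants $(\la^j,w^j)$, and positive solutions $(u^j,v^j)$ of problem $(\la^j,w^j)$, such that
\begin{gather*}
(u_n,v_n)-\sum_j(u^j,v^j)(\cdot-y^j_n)\to0\ \text{ in }H^1\times H^1,\\
a_n-\sum_jf_{w^j}(u^j)(\cdot-y_n^j)\to0\ \text{ in }L^2,\qquad P_n(a_n)\to\sum_jE(u^j,v^j).
\end{gather*}
Moreover $(u_n,v_n)(\cdot+y_n^j)\to(u^j,v^j)$ in $C^1_{loc}$, and $\{u_n+v_n>\delta\}\subset\bigcup_jB_R(y_n^j)$ for some $R$.
\end{lemma}
\begin{proof}
By Lemma \ref{gap}, $\|a_n-T_na_n\|_2\to0$. The functions $Z_n=\K_{\la_0}(a_n+b_n)\ge u_n+v_n$ are bounded in $L^2$ and uniformly Lipschitz. So a maximal $2$-separated subset of $\{Z_n>\delta\}$ has bounded cardinality. Along a subsequence we obtain mutually diverging points $y_n^j$ with $Z_n(y_n^j)>\delta$ and $\{Z_n>\delta\}\subset\bigcup_jB_R(y^j_n)$. As $Z_n\le2\K_{\la_0}W_n$, the hypothesis applies to them. By elliptic estimates, $(u_n,v_n)(\cdot+y_n^j)$ converges in $C^1_{loc}$ to an $H^1$ solution of problem $(\la^j,w^j)$. This solution is nonzero because $Z_n(y_n^j)>\delta$.

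For $R'>R$, let $\chi$ be a cut-off function vanishing on $\bigcup B_{R'}(y_n^j)$ and equal to $1$ outside $\bigcup B_{2R'}(y_n^j)$, with $|\nabla\chi|\le2/R'$. On its support $b_n\le\la_0v_n/2$ and $T_na_n\le\la_0u_n/2$. Testing the equations for $u_n,v_n$ with $\chi^2u_n,\chi^2v_n$ gives
\[
\|\chi u_n\|_{H^1}^2+\|\chi v_n\|^2_{H^1}\le C/R'^2+o(1).
\]
Together with the local convergence, and since the integrand of $P_n$ is bounded by $C(a_n^2+u_n^2+v_n^2)$, this proves the lemma.
\end{proof}

\subsection{An optimal path and symmetry}

\begin{lemma}\label{path}
Let $(u,v)$ be a positive solution of problem $(\la,w)$ with energy $E$, and let $a=f_w(u)$. There is $\zeta\in\Gamma$ passing through $a$, along which $J$ is continuous, such that $J(\zeta(t))<E$ whenever $\zeta(t)\ne a$.
\end{lemma}
\begin{proof}
Define
\[
u_\tau(x)=\max_{|h|\le\tau}u(x+h)\quad(\tau\ge0),\qquad u_\tau(x)=\min_{|h|\le|\tau|}u(x+h)\quad(\tau\le0),
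\]
and $a_\tau=f_w(u_\tau)$. The family $u_\tau$ is nondecreasing and uniformly Lipschitz in $\tau$, because $u$ is Lipschitz. By exponential decay and the identity $F^*(a_\tau)=a_\tau u_\tau-F_w(u_\tau)$, the maps $\tau\mapsto a_\tau\in L^1\cap L^2$ and $\tau\mapsto J(a_\tau)$ are continuous on $[-\infty,\infty)$, with $a_{-\infty}=0$.

The function $a_\tau$ is obtained from $a$ by the same operation. A positive integrable function cannot lie above, or below, a translate of itself by a nonzero vector. Hence, for $\tau\ne0$, $a_\tau$ is not a translate of $a$, and $a_\tau\neq a_{\tau/2}$.

{\bf Step 1.} Let $Sy=\K_\la g_w(\K_\la f_w(y))$. This map commutes with translations, and $Su=u$. If $0\le y\le y'$ are in $L^2$ and $f_w(y)\not\equiv f_w(y')$, then $Sy<Sy'$ everywhere. Indeed, $z=\K_\la f_w(y)<z'=\K_\la f_w(y')$ everywhere. The function $z'$ takes the value $\min\{t:g_w(t)=g_w(\max z')\}>0$ at some point, and there $g_w(z)<g_w(z')$.

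Given $x$, choose $|h|\le|\tau|$ with $u_\tau(x)=u(x+h)$. Comparing $u_\tau$ with $u(\cdot+h)$ gives
\[
Su_\tau>u_\tau\quad(\tau>0),\qquad Su_\tau<u_\tau\quad(\tau<0).
\]
If $\tau\ge1$, there is a unit vector $e$ with $|h+e|\le\tau$, and then
\[
(Su_\tau-u_\tau)(x)\ge\big(S\max\{u,u(\cdot+e)\}-u\big)(x+h).
\]
The right-hand side is positive and continuous in $(x+h,e)$. So for each $\ell>0$ there is $m_\ell>0$ such that
\begin{equation}\label{unif}
Su_\tau-u_\tau\ge m_\ell\quad\text{on }\{u_\tau\ge\ell\},\text{ for all }\tau\ge1 .
\end{equation}

{\bf Step 2.} By convexity of $F^*$ and $G_w$,
\[
J(a_{\tau})-J(a_\sigma)\le\int(u_\tau-Su_\sigma)(a_\tau-a_\sigma).
\]
Let $0\le\sigma<\tau$ or $\tau<\sigma\le0$, and sum this inequality over a monotone partition $\sigma=\sigma_0,\dots,\sigma_N=\tau$ of mesh $\mu$. By Step 1,
\[
J(a_\tau)-J(a_\sigma)\le C\mu\|a_\tau-a_\sigma\|_1-\sum_i\int|Su_{\sigma_i}-u_{\sigma_i}|\,|a_{\sigma_{i+1}}-a_{\sigma_i}| .
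\]
Letting $\mu\to0$, we see that $J(a_\tau)$ does not increase as $\tau$ moves away from $0$. Take a ball on which $a_\tau\not\equiv a_{\tau/2}$. On it $|Su_\sigma-u_\sigma|$ has a positive lower bound for $\sigma$ between $\tau/2$ and $\tau$. Hence $J(a_\tau)<J(a_{\tau/2})\le E$ for $\tau\ne0$.

Finally, choose $\ell>0$ with $s_0:=f_w(2\ell)<\max a$. For fine partitions, $u_{\sigma_i}\ge\ell$ wherever $a_{\sigma_{i+1}}>s_0$. So \eqref{unif} yields
\[
J(a_\tau)\le J(a_1)-m_\ell\int\big((a_\tau-s_0)^+-(a_1-s_0)^+\big).
\]
This tends to $-\infty$ as $\tau\to\infty$, since $a_\tau=\max a$ on a ball of radius $\tau$. We obtain $\zeta$ by reparametrizing $[-\infty,\tau_1]$ with $\tau_1$ large.
\end{proof}

\begin{corollary}\label{comp}
Let $(u,v)$ be a positive solution of problem $(\la,w)$ with energy $E$.
\begin{itemize}
\item[1)] If $\la'\le\la$ and $w'\ge w$, then $E\ge c_{w'}(\la')$, with strict inequality if $\la'<\la$.
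\item[2)] If $E=c_w(\la)$, then after a translation $u,v$ are radial, of class $C^2$, and satisfy $u',v'<0$ for $r>0$ and $\Delta u(0),\Delta v(0)<0$.
\end{itemize}
\end{corollary}
\begin{proof}
1) On the path $\zeta$, the functional of problem $(\la',w')$ is continuous and at most $J$. If $\la'<\la$, it is strictly smaller at $a$.

2) Let $\sharp$ denote Schwarz symmetrization, which is continuous in $L^2$. Riesz's inequality gives $J(\zeta(t)^\sharp)\le J(\zeta(t))$, so $\zeta^\sharp\in\Gamma$. Since $J$ is continuous along $\zeta^\sharp$, Lemma \ref{path} forces $J(a^\sharp)\ge E$. Thus $\Psi(a^\sharp,b^\sharp)\ge\Psi(a,b)$, and equality holds in Riesz's inequality for $\int a\K_\la b$. For a strictly decreasing kernel this implies that $a,b$ are translates of $a^\sharp,b^\sharp$ by the same vector \cite[Theorem 3.9]{LL}.

After translating, $u,v$ are radial with continuous Laplacians, hence $C^2$. Write $a=\int\one_{B_s}\,d\nu(s)$, where $\nu=-da\ge0$. Then
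\begin{equation}\label{der}
-v'(r)=\int_0^\infty s\,I_1\big(\sqrt\la\min\{r,s\}\big)K_1\big(\sqrt\la\max\{r,s\}\big)\,d\nu(s)>0 .
\end{equation}
Also $\Delta v(0)=\la\K_\la a(0)-a(0)<0$, because $\la\K_\la$ is an average. The same holds for $u$.
\end{proof}

\subsection{A priori estimates}

\begin{lemma}\label{loc}
Let $\la\in[\la_0,\la_1]$ and $w\ge1$. Let $(u,v)$ be a positive radially nonincreasing solution of problem $(\la,w)$ with energy $E\le E_0$. Then
\begin{equation}\label{poh}
\int\big(F_w(u)+G_w(v)-\la uv\big)=0,\qquad E=\int\nabla u\cdot\nabla v .
\end{equation}
Moreover, there is $R_0$, independent of $\la$, $w$ and the solution, such that $u+v\le\delta$ outside $B_{R_0}$ and $\|f_w(u)\|_1+\|g_w(v)\|_1+\|u\|_2+\|v\|_2\le R_0$.
\end{lemma}
\begin{proof}
With $H=F_w(u)+G_w(v)-\la uv$ we have $(r^2(u'v'+H))'=2rH$, which gives \eqref{poh}.

Let $u(R)+v(R)=\delta$. Suppose that $R\ge1$ and, say, $u(R)\ge\delta/2$. By \eqref{decay} there is $D$, depending only on $f,\delta,\kappa$, such that on $[R,R+D]$ the function $u$ drops by at least $\delta/4$ and $f_w(u)=f(u)$ drops by at least $f(\delta/2)/2$. The kernel in \eqref{der} has a positive lower bound for $r,s\ge1$ and $|r-s|\le D$. Hence $-v'\ge C^{-1}$ on $[R,R+D]$. Since $u'v'\ge0$ everywhere, $E_0\ge2\pi RC^{-1}\delta/4$. So $R\le R_1$ for a constant $R_1$.

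Next, $\delta\ge u(R_1)\ge C^{-1}\int_{B_{R_1}}g_w(v)$, and outside $B_{R_1}$ we have \eqref{decay}. This bounds $\|g_w(v)\|_1$, and $\|u\|_2\le C\|g_w(v)\|_1$. The other two norms are treated in the same way.
\end{proof}

The number $\ci$ enters through the following estimate.

\begin{lemma}\label{apriori}
Let $\rho\in(0,1]$, $M>0$ and $0<E_1<\ci$. Let $u,v\ge0$ be continuous and nonincreasing on $[0,\rho]$, and locally absolutely continuous on $(0,\rho]$. Let $A,B\ge0$ be nondecreasing. Suppose that $u(\rho),v(\rho),A(\rho),B(\rho)\le M$ and
\begin{gather*}
2\pi r|v'|\le A(r)\le\int_{B_r}f(u(|x|))\,dx,\qquad 2\pi r|u'|\le B(r)\le\int_{B_r}g(v(|x|))\,dx,\\
\int_0^\rho A|u'|\,dr\le E_1,\qquad\int_0^\rho B|v'|\,dr\le E_1 .
\end{gather*}
Then $u(0)+v(0)\le C(\rho,M,E_1,f,g)$.
\end{lemma}
\begin{proof}
{\bf Step 1.} We claim that, for $0<r<\rho$,
\begin{equation}\label{moser}
(u(r)-u(\rho))\,(v(r)-v(\rho))\le\frac{E_1}{2\pi}\log\frac1r .
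\end{equation}
Parametrize $r'\in[r,\rho]$ by $\sigma=\frac1{2\pi}\log(\rho/r')\in[0,\bar\sigma]$. Then $A,B$ are nonincreasing in $\sigma$, $0\le\dot u\le B$ and $0\le\dot v\le A$. Choose $\sigma_1,\sigma_2$ with
\[
\int_{\sigma_1}^{\bar\sigma}B=u(r)-u(\rho),\qquad\int_{\sigma_2}^{\bar\sigma}A=v(r)-v(\rho).
\]
By symmetry assume $\sigma_2\le\sigma_1$. The function $\dot v-A\one_{\{\sigma>\sigma_2\}}$ has zero integral, and it is nonnegative before $\sigma_2$ and nonpositive after. So its product with $B$ has nonnegative integral. By Chebyshev's inequality for monotone functions,
\[
E_1\ge\int_0^{\bar\sigma}B\dot v\ge\int_{\sigma_2}^{\bar\sigma}AB\ge\frac1{\bar\sigma}\int_{\sigma_2}^{\bar\sigma}A\int_{\sigma_2}^{\bar\sigma}B,
\]
and \eqref{moser} follows.

{\bf Step 2.} Fix $\theta\in(0,1)$ with $E_1<\theta\ci$. Let $r_f>0$ be the first $r\le\rho$ at which $f(u(r))\ge r^{-2\theta}$, with $r_f=\rho$ if there is none. Define $r_g$ in the same way from $g(v)$. By symmetry assume $r_f\le r_g$. For $r<r_g$ we have $B(r)\le Cr^{2-2\theta}$, so
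\[
u(0)\le u(r_g)+C .
\]
Suppose $r_g<\rho$ and put $s=r_g^{-2\theta}$. Then $v(r_g)\ge g^{-1}(s)$. Also $f(u(r_f))\ge s$, so $u(r_g)\ge u(0)-C\ge f^{-1}(s)-C$. By \eqref{moser},
\[
(f^{-1}(s)-C)^+\,(g^{-1}(s)-C)^+\le\frac{E_1}{4\pi\theta}\log s .
\]
Both inverses tend to $\infty$ and $E_1/\theta<\ci$, so $s$ is bounded. Thus in all cases $r_g\ge C^{-1}$. Hence $u(0)\le M+\frac M{2\pi}\log(\rho/r_g)+C$ is bounded. Then $A(r)\le Cr^2$, which bounds $v(0)$.
\end{proof}

\subsection{Proof of Theorem \ref{T4}}

\begin{proposition}\label{exist}
If $w\ge1$ and $c_w(\la)<\infty$, then problem $(\la,w)$ has a positive solution with energy $c_w(\la)$. The radial such solutions form a compact set in $H^1\times H^1$.
\end{proposition}
\begin{proof}
We use the monotonicity trick of Struwe \cite{St}. By upper semicontinuity, $c_w$ is finite near $\la$. Suppose first that it is differentiable at $\la$. Let $\la_n\downarrow\la$, let $J_n\ge J$ be the corresponding functionals, and take admissible paths $\zeta_n$ for $J_n$ with $\sup J_n(\zeta_n)\le c_w(\la)+C(\la_n-\la)$. By \eqref{Pmax} there is a point $a_n$ on $\zeta_n$ with
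\[
c_w(\la)\le P(a_n)\le J(a_n)\le J_n(a_n)\le c_w(\la)+C(\la_n-\la).
\]
In particular $d(a_n)\to0$. Put $z_n=\K_{\la_n}a_n$. By the resolvent identity and the convexity of $G_w$,
\[
J_n(a_n)-J(a_n)\ge(\la_n-\la)\int g_w(z_n)\,\K_\la z_n,
\]
so the last integral is bounded. The $z_n$ are uniformly bounded and uniformly Lipschitz, hence $|\{z_n>\ell\}|\le C_\ell$ for each $\ell>0$. Therefore, for every $\eta>0$,
\[
\frac{\|a_n\|_2^2}{2C_w}\le J_n(a_n)+\int G_w(z_n)\le C_\eta+\eta\|a_n\|_2^2,
\]
and $(a_n)$ is bounded in $L^2$. By Lemma \ref{split}, $c_w(\la)>0$ is a sum of energies of positive solutions. By Corollary \ref{comp} there is exactly one term.

For general $\la$, take points of differentiability $\la_n\downarrow\la$. Then $c_w(\la_n)\to c_w(\la)$, by monotonicity and upper semicontinuity. The corresponding solutions can be taken radially decreasing by Corollary \ref{comp}. By Lemma \ref{loc} and \eqref{decay} they decay uniformly, and they exceed $\delta$ in sum at the origin. By elliptic estimates a subsequence converges in $H^1\times H^1$ to a positive solution with energy $c_w(\la)$. The same argument gives compactness.
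\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Choose $w_0\ge1$ with $E_0:=c_{w_0}(\la)<\ci$. For $w\ge w_0$, let $(u,v)$ be a radial positive solution of problem $(\la,w)$ with energy $c_w(\la)\le E_0$. Put $A(r)=\int_{B_r}f_w(u)$ and $B(r)=\int_{B_r}g_w(v)$. Integrating the equations and using Lemma \ref{loc}, we get
\[
0\le A(r)-2\pi r|v'|=\la\int_{B_r}v\le Cr,\qquad 0\le B(r)-2\pi r|u'|\le Cr,
\]
together with $A,B\le C$ and $u(r),v(r)\le C/r$. By \eqref{poh}, both $\int_0^\rho A|u'|$ and $\int_0^\rho B|v'|$ are at most $E_0+C\rho$. For small $\rho$, Lemma \ref{apriori} bounds $u,v$ independently of $w$.

So there is $w_1\ge w_0$ such that, for $w>w_1$, these solutions satisfy $f(u),g(v)\le w_1$. They therefore solve \eqref{L} and every problem $(\la,w')$ with $w'>w_1$. By Proposition \ref{exist} and Corollary \ref{comp}, $c_w(\la)$ is constant for $w>w_1$, hence equal to $c(\la)$. Conversely, every positive solution of \eqref{L} solves problem $(\la,w)$ for large $w$. All the claims now follow from Corollary \ref{comp}, Lemma \ref{loc} and Proposition \ref{exist}.
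\end{proof}

\subsection{The threshold: proof of Theorem \ref{T3}}
We use repeatedly that $J_\la(a)\le\Psi(a,b)$ for bounded $a,b\ge0$ in $L^2$, and we test on rays $(ta,tb)$.

\begin{proof}[Proof of $(i)$]
For $a=b=\la\one_{B_{1/\sqrt\la}}$ and $t\in[0,1]$,
\[
\Psi(ta,tb)\le\pi t\big(f^{-1}(\la)+g^{-1}(\la)\big)-C_0t^2,
\]
with $C_0>0$ independent of $\la$. Hence $c(\la)\to0$ as $\la\to0$, and $\la_*>0$.

Let $\ci<\infty$, and let $s\to\infty$ along a sequence realizing the lower limit that defines $\ci$. Let $\Omega$ be a disc of area $1/s$, and put
\[
a=\frac{4\pi g^{-1}(s)}{\log s}\,s\one_\Omega,\qquad b=\frac{4\pi f^{-1}(s)}{\log s}\,s\one_\Omega .
\]
Both fractions tend to $0$. So for $t\le3$ we have $F^*(ta)\le taf^{-1}(s)$ and $G^*(tb)\le tbg^{-1}(s)$. The kernel of $\K_\la$ is at least $(\log s-C)/4\pi$ on $\Omega\times\Omega$. Thus $\Psi(ta,tb)\le\ci(2t-t^2)+o(1)$ on $[0,3]$, and $c(\la)\le\ci$.

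Existence for $\la<\la_*$ is Theorem \ref{T4}. If $\la_*<\la'<\la$, then by Corollary \ref{comp} every positive solution of \eqref{L} has energy greater than $c(\la')=\ci$.
\end{proof}

\begin{proof}[Proof of $(ii)$]
If $F^*(s)+G^*(t)<st/\la$ for some $s,t$, then $\Psi(s\one_{B_R},t\one_{B_R})<0$ for large $R$, and the ray through $s\one_{B_R}$ shows that $c(\la)<\infty$. Otherwise $F^*(a(x))+G^*(b(y))\ge a(x)b(y)/\la$ for all $x,y$. Integrating against the kernel of $\la\K_\la$, which has mass one, gives $\Psi\ge0$. Hence $J_\la\ge0$ and $c(\la)=\infty$. This proves the formula, and shows that $c(\la)<\infty$ exactly when $\la<\la_*$. By Corollary \ref{comp}, a positive solution can exist only if $c(\la)<\infty$.
\end{proof}

\begin{proof}[Proof of $(iii)$]
Let $\varrho$ be a bounded probability density with compact support. Put
\[
H=\int\varrho\log\varrho,\qquad I=\iint\varrho(x)\varrho(y)\log|x-y|^2\,dx\,dy .
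\]
For large $L$ let $\xi_f=(L/\alpha_f)^{1/p}$ and $\xi_g=(L/\alpha_g)^{1/q}$, so that $\xi_f\xi_g=\ci L/4\pi$. Define
\[
a=\ci\,\xi_f^{-1}e^L\varrho(e^{L/2}x),\qquad b=\ci\,\xi_g^{-1}e^L\varrho(e^{L/2}x).
\]
At $t=\xi_f(1+\frac z{pL})$ we have $\alpha_ft^p=L+z+o(1)$, so $f(t)\ge(\beta_f-o(1))e^{L+z}/\xi_f$. Therefore, locally uniformly in $y>0$,
\[
f^{-1}(ye^L/\xi_f)\le\xi_f\Big(1+\frac{\log(y/\beta_f)+o(1)}{pL}\Big).
\]
We integrate in $y$, using the monotonicity of $f^{-1}$ near $y=0$. Uniformly for $t\in[0,3]$,
\[
\int F^*(ta)\le t\ci\Big(1+\frac{\log(t\ci/\beta_f)+H-1}{pL}\Big)+o(1/L),
\]
and similarly for $G^*$. Since $2K_0(z)=\log(4e^{-2\gamma}/z^2)+o(1)$ as $z\to0$,
\[
\int a\K_\la b=\ci\Big(1+\frac{\log(4e^{-2\gamma}/\la)-I+o(1)}L\Big).
\]
Hence $\Psi(ta,tb)/\ci\le2t-t^2+(h(t)+o(1))/L$, where $h$ is continuous on $[0,3]$ and
\[
h(1)=\log\frac{\ci\la e^{2\gamma}}{4\beta_f^{1/p}\beta_g^{1/q}}+H+I-1 .
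\]
If $h(1)<0$, then taking $L$ large gives $c(\la)<\ci$.

For $\varrho=\pi^{-1}(1+|x|^2)^{-2}$, the extremal of the logarithmic Hardy--Littlewood--Sobolev inequality \cite{CL}, one has $\int\varrho(y)\log|x-y|^2dy=\log(1+|x|^2)$. This gives $I=1$ and $H=-2-\log\pi$. Normalized truncations of this density make $H+I$ arbitrarily close to $-1-\log\pi$. So $h(1)<0$ can be achieved whenever $\la<e^{2-2\gamma}(\alpha_f\beta_f)^{1/p}(\alpha_g\beta_g)^{1/q}$.
\end{proof}

\begin{proof}[Proof of $(iv)$]
Multiplying $u,v$ by $\sqrt{\alpha_0}$, we reduce to $\alpha_0=1$, so $\ci=4\pi$. For $\ell\ge2$ let $f=g$ be the odd function with
\[
f(t)=\ell^{-3}t^3+\beta_0\min\{1,(t-\ell)^+\}\,t^{-1}e^{t^2},\qquad t>0 .
\]
Then $f(t)/t^3$ is nondecreasing. With $o(1)$ referring to $\ell\to\infty$,
\begin{equation}\label{Fl}
2F(t)\le o(1)\,t^2+(\beta_0+o(1))\,t^{-2}e^{t^2}\one_{\{t>\ell\}} .
\end{equation}
Let $\la'<\la_*$ and $(u,v)\in\mathcal S_{\la'}$. Testing the difference of the equations with $u-v$ gives $u=v$. Put $N=\|u\|_2^2$. By \eqref{poh}, $\|\nabla u\|_2^2<4\pi$ and $\la'N=2\int F(u)$. We claim that for every $\tau\in(0,\frac12)$
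\begin{equation}\label{CC}
\int_{\{u>\ell\}}u^{-2}e^{u^2}\le\big(e^{2-2\gamma}(1-\tau)^{-3}+o(1)\big)N .
\end{equation}
With \eqref{Fl} this gives $\la_*\le e^{2-2\gamma}\beta_0(1-\tau)^{-3}+o(1)$. So $\la_*<\la$ for small $\tau$ and large $\ell$. The last assertion of $(iv)$ then follows from $(i)$ and, for sign-changing solutions, from Lemma \ref{sign} below.

To prove \eqref{CC}, let $\{u>\ell\}=B_R$. Let $r\le R$ and $m=u(r)$, and suppose that $\int_{|x|>r}|\nabla u|^2\le4\pi\vartheta$ with $\vartheta\in[\frac12,1]$. For $\mu>0$ and $z=\sqrt\mu\,r$, minimizing $\int_{|x|>r}(|\nabla u|^2+\mu u^2)$ with boundary value $m$ gives
\[
m^2\le\frac{2K_0(z)}{zK_1(z)}\Big(\vartheta+\frac{\mu N}{4\pi}\Big).
\]
Take $\mu=4\pi\vartheta^2/(Nm^2)$. Since $\pi r^2m^2\le N$, we have $z^2\le4\ell^{-4}$. Hence $\log(4e^{-2\gamma}/z^2)\ge m^2/\vartheta-1-o(1)$, that is,
\begin{equation}\label{out}
\pi r^2m^{-2}e^{m^2/\vartheta}\le e^{1-2\gamma+o(1)}\vartheta^{-2}N .
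\end{equation}
Let $r_1\le R$ be the largest radius with $4\pi\tau_1:=\int_{B_{r_1}}|\nabla u|^2\le4\pi\tau$.

Inside $B_{r_1}$ we follow Carleson and Chang. Their lemma \cite[Lemma 1]{CC} states that
\[
\int_0^\infty e^{c\phi-t}\,dt\le\exp\Big(1+\frac{c^2}4\int_0^\infty\dot\phi^2\Big)\qquad\text{if }\phi(0)=0,\ c>0 .
\]
Put $m=u(r_1)$ and $\phi(t)=u(r_1e^{-t/2})-m$. Then $\int\dot\phi^2=\tau_1$ and $\phi^2\le\tau_1t$. Applying the lemma in the variable $(1-\tau_1)t$, we get
\[
\int_{B_{r_1}}e^{u^2}\le\pi r_1^2e^{m^2}\int_0^\infty e^{2m\phi-(1-\tau_1)t}\,dt\le\frac{\pi r_1^2}{1-\tau_1}\,e^{1+m^2/(1-\tau_1)} .
\]
By \eqref{out} with $\vartheta=1-\tau_1$, the contribution of $B_{r_1}$ is bounded by the right-hand side of \eqref{CC}.

For $r_1<r<R$ we may take $\vartheta=1-\tau$ in \eqref{out}, which gives $u^{-2}e^{u^2}\le(CN/r^2)^{1-\tau}$. So the annulus contributes at most $C_\tau N^{1-\tau}R^{2\tau}\le C_\tau\ell^{-2\tau}N$. This proves \eqref{CC}.
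\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{S3}

\subsection{Functional setting}
For $(u,v)=(\varphi,\psi)(\e\,\cdot)$, system \eqref{P} becomes
\begin{equation}\label{Pe}
-\Delta u+V(\e x)u=g(v),\qquad-\Delta v+V(\e x)v=f(u).
\end{equation}
Assume the hypotheses of Theorem \ref{T1}. Put $\la_0=\inf V$, $\Lambda=\bigcup\Lambda_i$, $c_i=c(V_i)$ and $\bar c=\sum c_i$. Fix $w$ larger than the numbers $w_1$ found in the proof of Theorem \ref{T4} for $\la=V_1,\dots,V_k$. We consider \eqref{TR} with
\[
U(x)=V(\e x),\qquad W(x)=w\exp\big(-\sqrt\e\,\dist(x,\Lambda/\e)\big).
\]
The associated objects are denoted by $\K_\e,T_\e,J_\e,P_\e,d_\e$. Those of problem $(V_i,w)$ are denoted by $J_i,P_i$.

Since $W(x-y)\le e^{\sqrt\e|y|}W(x)$, we have $\K_\e W\le\K_{\la_0}W\le CW$ for small $\e$. Hence $(\K_{\la_0}W)(y_\e)\ge C^{-1}$ forces $\dist(\e y_\e,\Lambda)\to0$, and Lemma \ref{split} applies along any sequence $\e_n\to0$.

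Choose bounded open sets $\Lambda_i'\supset\overline{\Lambda_i}$ with disjoint closures such that $V\ge V_i$ on $\Lambda_i'$. Let $\chi_i$ be the indicator function of $\Lambda_i'/\e$, and $\chi_0=1-\sum_{i\ge1}\chi_i$. Then $\|W\|_2\le C/\e$, and $\|\chi_0W\|_2=O(\e^m)$ for every $m$.

\subsection{Lower and upper bounds}
Fix $x_i\in\M_i$ and a ground state in $\mathcal S_{V_i}$, and let $\zeta_i$ be the path given by Lemma \ref{path}. For $t\in[0,1]^k$ put
\[
a_\e(t)=\sum_i\one_{\Lambda_i/\e}\,\zeta_i(t_i)(\cdot-x_i/\e)\in X_W .
\]

\begin{lemma}\label{bounds}
There are numbers $\eta_\e\to0$ such that, for all $a\in X_W$ and $t\in[0,1]^k$,
\[
J_\e(a)\ge\sum_iJ_i(\chi_ia)-\eta_\e,\qquad J_\e(a_\e(t))\le\sum_iJ_i(\zeta_i(t_i))+\eta_\e\le\bar c+\eta_\e .
\]
\end{lemma}
\begin{proof}
Let $v=\K_\e a\le CW$. Then $(-\Delta+V_i)v\le\chi_ia+C(1-\chi_i)W$, so $v\le\K_{V_i}(\chi_ia)+z_i$ with $z_i=C\K_{V_i}((1-\chi_i)W)$. The kernel decays exponentially and the sets $\Lambda_j'/\e$ are at mutual distance of order $1/\e$. Hence $\|\chi_iz_i\|_2=O(\e^m)$ for every $m$. It follows that
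\[
\int\chi_iG_W(v)\le\int G_w(\K_{V_i}(\chi_ia))+C\|v\|_2\|\chi_iz_i\|_2,\qquad\int\chi_0G_W(v)\le C\|\chi_0W\|_2^2 ,
\]
which gives the lower bound.

For the upper bound, $G_W$ is convex and vanishes at $0$, hence superadditive. So it suffices to consider one summand of $a_\e(t)$. The cut-off does not increase the $F^*$ term. After translation by $x_i/\e$, we have $W\to w$ pointwise and $\K_\e\to\K_{V_i}$ strongly in $L^2$, as one checks on the dense set $(-\Delta+V_i)C_c^\infty$. So the $G$ term converges, uniformly on the compact set $\zeta_i([0,1])$.
\end{proof}

Let $\X_\e$ be the set of all functions $\sum_if(u_i)(\cdot-y_i)$ with $(u_i,v_i)\in\mathcal S_{V_i}$ and $y_i\in\Lambda_i/\e$. The sets $\mathcal S_{V_i}$ are compact, and $P_i$ is continuous and translation invariant. So there is $r_0>0$ such that, for small $\e$ and $a\in X_W$,
\begin{equation}\label{r0}
\dist_{L^2}(a,\X_\e)\le r_0\quad\Longrightarrow\quad P_i(\chi_ia)\ge c_i/2\ \text{ for all }i .
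\end{equation}

\begin{lemma}\label{rigid}
Let $\e_n\to0$, and let $a_n\in X_W$ satisfy $\dist(a_n,\X_{\e_n})\le r_0$, $J_{\e_n}(a_n)\le\bar c+o(1)$ and $d_{\e_n}(a_n)\to0$. Then in Lemma \ref{split} one has $m=k$. After relabelling, $\e_ny_n^i$ converges to a point of $\M_i$, and $(u^i,v^i)$ is a ground state of \eqref{L} with $\la=V_i$. In particular $\dist(a_n,\X_{\e_n})\to0$.
\end{lemma}
\begin{proof}
Along a subsequence, each $\e_ny_n^j$ converges to a point $x^j$ of some $\overline{\Lambda_i}$, and $\la^j=V(x^j)\ge V_i$. By Corollary \ref{comp}, $E(u^j,v^j)\ge c_i$, with strict inequality unless $V(x^j)=V_i$. By \eqref{r0}, $\|\chi_ia_n\|_2$ stays away from zero, so every $i$ occurs. The sum of the energies is at most $\bar c$. Hence each $i$ occurs exactly once, with $V(x^j)=V_i$. Then $x^j\in\M_i\subset\Lambda_i$, so $w^j=w$, and $(u^j,v^j)$ is a ground state.
\end{proof}

\subsection{Existence of solutions}

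\begin{proposition}\label{fix}
For small $\e$ the map $T_\e$ has a fixed point $a_\e$ with $\dist(a_\e,\X_\e)\le r_0$ and $J_\e(a_\e)\le\bar c+\eta_\e$.
\end{proposition}
\begin{proof}
Define a continuous map of $X_W$ into itself by
\[
\widetilde Ta=a+\Big(\chi_0+\sum_i\theta_i(a)\chi_i\Big)(T_\e a-a),\qquad\theta_i(a)=\min\{1,2P_i(\chi_ia)^+/c_i\}.
\]
By \eqref{desc}, $\widetilde T$ does not increase $J_\e$. It leaves $\chi_ia$ unchanged whenever $P_i(\chi_ia)\le0$. This is the case for $a=a_\e(t)$ on the face $t_i=0$, where $\chi_ia=0$, and on the face $t_i=1$, where $J_i(\chi_ia)<0$ for small $\e$.

{\bf Step 1.} We use an intersection argument as in \cite{CR}. Fix $n\ge1$ and consider the closed sets
\[
Z_i=\{t\in[0,1]^k:P_i(\chi_i\widetilde T^na_\e(t))\ge c_i\}.
\]
The set $Z_i$ misses the faces $t_i=0$ and $t_i=1$. By \eqref{Pmax}, it meets every path joining them. Let $s_i=-\dist(\cdot,Z_i)$ on the component of $[0,1]^k\setminus Z_i$ containing the face $t_i=0$, and $s_i=\dist(\cdot,Z_i)$ elsewhere. Then $s_i$ is continuous and has opposite signs on the two faces. The Poincar\'e--Miranda theorem gives a point $t\in\bigcap_iZ_i$.

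Put $a^j=\widetilde T^ja_\e(t)$. By Lemma \ref{bounds},
\begin{equation}\label{window}
\bar c-\eta_\e\le J_\e(a^n)\le\dots\le J_\e(a^0)\le\bar c+\eta_\e .
\end{equation}

{\bf Step 2.} We claim that $\dist(a^j,\X_\e)\le r_0$ for all $j\le n$, provided $\e$ is small independently of $n$. By \eqref{window} and Lemma \ref{bounds}, $J_i(\zeta_i(t_i))\ge c_i-2\eta_\e$ for each $i$. The maximum in Lemma \ref{path} is strict, so the claim holds for $j=0$.

Suppose it holds for some $j<n$. By \eqref{r0}, $a^{j+1}=T_\e a^j$. Hence
\[
d_\e(a^j)\le J_\e(a^j)-J_\e(a^{j+1})\le2\eta_\e .
\]
By Lemmas \ref{rigid} and \ref{gap}, both $\dist(a^j,\X_\e)$ and $\|a^{j+1}-a^j\|_2$ tend to $0$ with $\e$, uniformly in $j$ and $n$. This proves the claim for $j+1$.

{\bf Step 3.} Now fix $\e$. By \eqref{window}, some $a^j$ satisfies $d_\e(a^j)\le2\eta_\e/n$. The set $\K_\e X_W$ is bounded in $H^1$ and dominated by $CW\in L^2$. So it is precompact in $L^2$, and the same is true of $T_\e X_W$. Let $n\to\infty$. By Lemma \ref{gap}, a subsequence of the selected points converges to a fixed point. It has the required properties because $P_\e$ is continuous.
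\end{proof}

\subsection{Concentration}
\begin{proof}[Proof of Theorem \ref{T1}]
Let $(u_\e,v_\e)$ be the solution of \eqref{TR} associated with $a_\e$. It suffices to argue along a subsequence of an arbitrary sequence $\e\to0$. By Lemmas \ref{rigid} and \ref{split} and by \eqref{decay}, there are points $y^i_\e$ with $\dist(\e y_\e^i,\M_i)\to0$, and $(u_i,v_i)\in\mathcal S_{V_i}$, such that
\[
(u_\e,v_\e)-\sum_i(u_i,v_i)(\cdot-y_\e^i)\to0\ \text{ in }H^1\text{ and uniformly},\qquad u_\e+v_\e\le Ce^{-\kappa\min_i|x-y^i_\e|}.
\]
Moreover the energy tends to $\bar c$.

By the choice of $w$, we have $f(u_\e),g(v_\e)<w$ everywhere for small $\e$. For $x\notin\Lambda/\e$, the distance $\min_i|x-y_\e^i|$ is at least $\dist(x,\Lambda/\e)$ and at least $1/(C\e)$. So at such points
\[
f(u_\e),\ g(v_\e)\le Ce^{-\kappa/(2C\e)}e^{-\frac\kappa2\dist(x,\Lambda/\e)}\le W .
\]
The obstacle is therefore inactive, and $(u_\e,v_\e)$ solves \eqref{Pe}.

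Both $u_i$ and $v_i$ have a strict global maximum at the origin. So the maximum points of $u_\e$ and $v_\e$ in $\overline{\Lambda_i}/\e$ lie at distance $o(1)$ from $y_\e^i$. This proves $(i)$--$(iii)$.

Under the hypothesis of $(iv)$, Schauder estimates give $C^2_{loc}$ convergence around $y^i_\e$. The Hessians $D^2u_i(0)=\frac12\Delta u_i(0)\,\mathrm{Id}$ and $D^2v_i(0)$ are negative definite. Hence $u_\e,v_\e$ are strictly concave on a ball of fixed radius about $y_\e^i$, and $(iv)$ follows.
\end{proof}

\subsection{Least energy solutions}
Assume the hypotheses of Theorem \ref{T2}. Testing \eqref{Pe} with $(v,u)$ shows that the energy of a solution is
\begin{equation}\label{Q}
Q(u,v)=\int\big(\tfrac12uf(u)-F(u)\big)+\int\big(\tfrac12vg(v)-G(v)\big).
\end{equation}
By $(A2)$, both integrands are positive for positive arguments.

\begin{lemma}\label{low}
Let $\e_n\to0$, and let $(u_n,v_n)$ be positive solutions of \eqref{Pe} with $\limsup Q(u_n,v_n)\le c(V_0)$. Then $Q(u_n,v_n)\to c(V_0)$. Up to a subsequence, there are points $y_n$ with $\dist(\e_ny_n,\M)\to0$ such that $(u_n,v_n)(\cdot+y_n)$ converges in $H^1$ and in $C^1_{loc}$ to an element of $\mathcal S_{V_0}$, and $u_n+v_n\le Ce^{-\kappa|x-y_n|}$.
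\end{lemma}
\begin{proof}
{\bf Step 1.} We bound $u_n,v_n$ in $L^\infty$. Drop the index, and write $a=f(u)$, $b=g(v)$. By $(A2)$ and $c(V_0)<\ci$, there are $\ell_0>0$ and $E_0<\ci$ such that for large $n$
\[
X+Y\le2E_0,\qquad\text{where }X=\int_{\{u>\ell_0\}}ua,\quad Y=\int_{\{v>\ell_0\}}vb .
\]
Hence $u^\sharp(\rho),v^\sharp(\rho)\le C_\rho$ for each $\rho>0$. Moreover, whenever $|\Omega|\le\pi\rho^2$,
\[
\int_\Omega(a+b)\le\omega(\rho):=\inf_{t\ge\ell_0}\Big(\pi\rho^2(f(t)+g(t))+\frac{2E_0}t\Big),
\]
and $\omega(\rho)\to0$ as $\rho\to0$.

Put $A(r)=\int_{B_r}f(u^\sharp)$ and $B(r)=\int_{B_r}g(v^\sharp)$. Since $-\Delta u\le b$ and $-\Delta v\le a$, Talenti's inequality \cite{Ta} gives $2\pi r|(u^\sharp)'|\le B$ and $2\pi r|(v^\sharp)'|\le A$. Let $\ell=u^\sharp(\rho)$ and $\Omega=\{u>\ell\}$. Then
\[
\int_0^\rho A\,|(u^\sharp)'|\,dr=\int a(u-\ell)^+\le X+\ell_0\omega(\rho).
\]
By Kato's inequality $(u-\ell)^+\le\K_\e(b\one_\Omega)$. So the same quantity is also at most $\int_\Omega bv\le Y+\ell_0\omega(\rho)$. It is therefore at most $E_0+\ell_0\omega(\rho)$, and by symmetry so is $\int_0^\rho B|(v^\sharp)'|\,dr$. For small $\rho$, Lemma \ref{apriori} gives the bound.

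{\bf Step 2.} Take any points $y_n$ with $(u_n+v_n)(y_n)>\delta$. If $|\e_ny_n|\to\infty$ and $V_\infty=\infty$, the maximum principle and Step 1 would give $(u_n+v_n)(y_n)\to0$. So along a subsequence $V(\e_n(\cdot+y_n))$ converges locally uniformly to a constant $\la\ge V_0$, and $(u_n,v_n)(\cdot+y_n)$ converges in $C^1_{loc}$ to a bounded nonzero pair $(u,v)$ satisfying the equations \eqref{L}. By Fatou's lemma $Q(u,v)\le c(V_0)$.

Since $u,v$ are uniformly continuous and the integrands in \eqref{Q} are positive, $u,v$ vanish at infinity. They then decay exponentially, so $(u,v)$ is a positive solution. By Corollary \ref{comp}, $\la=V_0$ and $(u,v)$ is a ground state. Hence $\dist(\e_ny_n,\M)\to0$ and $Q(u_n,v_n)\to c(V_0)$.

A second such sequence diverging from $y_n$ would contribute a further $c(V_0)$ to the energy. So $\{u_n+v_n>\delta\}\subset B_R(y_n)$ for some $R$. Now \eqref{decay} gives the uniform decay, and with it the convergence in $H^1$. A bounded shift of $y_n$ makes the limit radial.
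\end{proof}

In the next lemma $f,g$ are defined on $\R$, with $tf(t),tg(t)\ge0$.

\begin{lemma}\label{sign}
Assume $(A1)$--$(A3)$ and $V\ge\la$. If $(u,v)$ solves \eqref{Pe} and $u^+\not\equiv0$, then $Q(u^+,v^+)\ge c(\la)$.
\end{lemma}
\begin{proof}
Let $a=f(u^+)$ and $b=g(v^+)$. Then $u^+\le\K_\la b$ and $v^+\le\K_\la a$. Hence $2\int a\K_\la b\ge\int(au^++bv^+)>0$, and
\[
J_\la(ta)\le\int\Big(F^*(ta)-\frac{t^2}2au^+\Big)+\int\Big(G^*(tb)-\frac{t^2}2bv^+\Big).
\]
By $(A3)$, $f^{-1}(s)/s$ and $g^{-1}(s)/s$ are nonincreasing. So each integrand is maximal at $t=1$, where the right-hand side equals $Q(u^+,v^+)$. By $(A2)$, $f(t)/t\to\infty$. Thus $F^*(ta)/t^2\to0$ as $t\to\infty$, and it is dominated by $F^*(a)$ for $t\ge1$. The same holds for $G^*$. Hence $J_\la(ta)<0$ for large $t$, and the ray is an admissible path.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Theorem \ref{T1}, with $\Lambda_1$ a large ball, provides positive solutions with energy $c(V_0)+o(1)$. Arguing by contradiction with Lemma \ref{low}, we find $\eta,\e_0,C>0$ with the following property. For $\e<\e_0$, every positive solution of \eqref{Pe} with energy at most $c(V_0)+\eta$ satisfies $u+v\le Ce^{-\kappa|x-y|}$ for some $|y|\le C/\e$.

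For fixed small $\e$ these solutions form a nonempty set. By elliptic estimates and the bound $\max(u+v)>\delta$, it is compact in $L^2\cap C^1_{loc}$. So $Q$ attains its minimum on it. Lemma \ref{low} applies to every family of minimizers, and $(i)$--$(iv)$ follow as in the proof of Theorem \ref{T1}.

For the last part, let $\check c>0$ be the level $c(V_0)$ of the pair $(-f(-\,\cdot),-g(-\,\cdot))$. The least energies of positive and of negative solutions are attained, and they tend to $c(V_0)$ and $\check c$ respectively. If $u\not\equiv0$ does not change sign, then by the maximum principle $(u,v)$ is positive or negative. If $u$ changes sign, Lemma \ref{sign} applied to both pairs gives $Q(u,v)\ge c(V_0)+\check c$. For small $\e$ this exceeds both least energies.
\end{proof}

\end{document}
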